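\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Trd}{Trd}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\theoremstyle{plain}
\newtheorem*{thrm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\theoremstyle{remark}
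\newtheorem*{rem}{Remark}

\begin{document}

\title[Local structure of symplectic reflection algebras]{The local structure of symplectic reflection algebras in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a symplectic reflection algebra at $t=1$ over an algebraically closed field whose characteristic $p$ is odd and prime to the order of the group. We show that the spectrum of its centre has finitely many symplectic leaves. Along each leaf the completion of $H$ is constant, and is a matrix algebra over a power series extension of the completion, at a zero-dimensional leaf, of the algebra of a parabolic subgroup. Hence $H$ has only finitely many central quotients up to isomorphism, and its irreducible modules have the Kac--Weisfeiler divisibility property. We also prove that a prime ideal of $H$ is localizable exactly when it lies over the smooth locus. This answers two questions of Brown and Changtong, and proves a conjecture of Tikaradze for spherical subalgebras.
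\end{abstract}

\maketitle

\section{Introduction}

\subsection{}\label{start}
Fix an algebraically closed field $k$ of odd characteristic $p$, a symplectic $k$-vector space $(V,\omega)$ of dimension $2n$, and a finite group $\Gamma\subseteq \mathrm{Sp}(V)$ of order prime to $p$. Let $H=H_{1,\mathbf c}(V,\omega,\Gamma)$ be the symplectic reflection algebra of \cite{EG}; its definition is recalled in (\ref{def}). By a theorem of Etingof \cite[Appendix 10]{BFG}, $H$ is a finite module over its centre $Z$. Its irreducible modules are therefore those of the finite dimensional algebras $H/\m H$, where $\m$ runs through the closed points of $X:=\Spec Z$.

\subsection{}\label{history}
For rational Cherednik algebras, Brown and Changtong \cite{BC} described the generic behaviour of these algebras. They found the Goldie rank, the PI-degree and the $\Gamma$-structure of the largest irreducible modules, and proved that the Azumaya and smooth loci agree. They asked whether the same holds for every $H$ (their Questions A, B, C and E). They also asked when $X$ is smooth (Question D), whether the algebras $H/\m H$ fall into finitely many isomorphism classes (Question F), and whether localizable primes are centrally generated (Question G).

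Tikaradze \cite{T1} settled Questions B and E, and a footnote in \cite{BC} attributes a positive answer to Question A to Gordon; see also \cite{Go}. Bellamy and Martino \cite{BM} classified the pseudo-reflection groups for which $X$ is smooth for generic $\mathbf c$.

Less is known at the singular points of $X$. By analogy with Premet's theorem \cite{Pr}, Tikaradze \cite{T2} conjectured, for a class of algebras containing the spherical subalgebra of $H$, that $p^d$ divides the dimension of each irreducible module lying over a $2d$-dimensional stratum of the centre. He proved that all but finitely many irreducible $H$-modules have dimension divisible by $p$. For Cherednik algebras he gave a bound in terms of the $p$-character, and a reduction to restricted modules by means of \cite{BE}, from which Question F follows in that case. In \cite{T3} he split a Weyl algebra off certain completed quantizations, without identifying the other factor.

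\subsection{}\label{main}
Put $X^0=X$, and let $X^{j+1}$ be the reduced singular locus of $X^j$. The \emph{strata} of $X$ are the irreducible components of the sets $X^j\setminus X^{j+1}$. A subgroup $G$ of $\Gamma$ is \emph{parabolic} if it is the stabiliser of a point of $V^*$. We write $H_G$ for the symplectic reflection algebra of $G$ acting on $(V^G)^\perp$, with the restricted parameter, and $Z_G$ for its centre. A Poisson bracket on $Z$ is defined in (\ref{lift}), and hats denote completions.

\begin{thrm}
Let $H$ be any symplectic reflection algebra as in (\ref{start}).
\begin{enumerate}
\item The strata of $X$ are symplectic leaves: each is a smooth Poisson subvariety on which the bracket is everywhere non-degenerate.
\item Let $\cL$ be a leaf of dimension $2d$. There are a parabolic subgroup $G$ with $\dim V^G=2d$, and a zero-dimensional leaf $\{\n\}$ of $\Spec Z_G$, such that
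$$\widehat H_\m\;\cong\; M_{p^d|\Gamma:G|}\bigl(\widehat H_{G,\n}[[z_1,\dots,z_{2d}]]\bigr)$$
for every closed point $\m$ of $\cL$. Every such pair $(G,\n)$ occurs for some leaf.
\item For these $\m$, $H/\m H\cong M_{p^d|\Gamma:G|}(H_G/\n H_G)$. In particular, the algebras $H/\m H$ fall into finitely many isomorphism classes.
\item The irreducible $H/\m H$-modules $L$ correspond bijectively to the irreducible $H_G/\n H_G$-modules $L'$, and $L\cong(\Ind_G^\Gamma L')^{\oplus p^d}$ as $k\Gamma$-modules. In particular, $p^d|\Gamma:G|$ divides $\dim L$.
\item $H$ has Goldie rank $|\Gamma|$ and PI-degree $p^n|\Gamma|$, and its irreducible modules of maximal dimension are free $k\Gamma$-modules of rank $p^n$.
\item For a prime ideal $P$ of $H$ and $\p=P\cap Z$, the following are equivalent: $P$ is localizable; $H_\p$ is Azumaya; $Z_\p$ is regular.
\end{enumerate}
\end{thrm}

Part (iii) answers Question F. Part (iv) implies Tikaradze's conjecture for the spherical subalgebra. Part (vi) shows that the six conditions of \cite[Theorem 3.4]{BC} are equivalent, which is the problem behind Question G; see Remark \ref{local}. Part (v), and the equivalence of the last two conditions of (vi), are the generic case. As explained above they are largely known, and we recover them along the way. Question D is not settled here; see \S\ref{qn}.

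\subsection{}
Over $\mathbb C$ and at $t=0$, the counterparts of (i) and (iii) are due to Brown and Gordon \cite{BG}, Bellamy \cite{Be} and Losev \cite{Lo}. Their proofs use Hamiltonian flows and the isomorphisms of completions of \cite{BE} and \cite{Lo}. Flows, and the general case of those isomorphisms, are constructed using denominators, so they cannot simply be reduced modulo $p$.

We construct both over the Witt vectors of $k$. The obstructions are of two kinds. Those attached to reflections are torsion-free, and can be handled as in characteristic 0. The others are torsion classes in de Rham cohomology. In \S\ref{frames} we show that these are independent of choices, extend across codimension two and have negative degree, so that they vanish. The completion theorem and the flows are obtained in \S\ref{completion}. Parts (i)--(v) of the theorem are proved in \S\ref{reps}, and part (vi) in \S\ref{primes}.

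\section{Definitions and background}

\subsection{}\label{def}
For $G\subseteq\Gamma$ write $V=V^G\oplus V_G$, with $V_G=(V^G)^\perp$. Both summands are symplectic. Let $S$ be the set of \emph{symplectic reflections}, that is, of $s\in\Gamma$ with $\dim V_s=2$. We do not assume that $S$ generates $\Gamma$. Let $\omega_s$ be the alternating form which has radical $V^s$ and agrees with $\omega$ on $V_s$. Given a class function $\mathbf c:s\mapsto c_s$ on $S$, the algebra $H$ is the factor of $T(V)\ast\Gamma$ by the relations
$$[u,w]=\kappa(u,w):=\omega(u,w)-\sum_{s\in S}c_s\omega_s(u,w)s\qquad(u,w\in V).$$
We write $\kappa_G$ for the same expression summed over $S\cap G$, and put $e=|\Gamma|^{-1}\sum_{\gamma\in\Gamma}\gamma$. Filter $H$ with $\Gamma$ in degree 0 and $V$ in degree 1. We use the following known results.
\begin{enumerate}
\item $\gr H=S(V)\ast\Gamma$, and the same holds in characteristic 0 \cite[Theorem 1.3]{EG}. Hence $H$ is prime noetherian of finite global dimension, and $eHe$ is a domain \cite[\S\S2.2, 3.1]{BC}.
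\item $\gr Z=(S(V)^\Gamma)^p$ \cite[Theorem 10.1.1]{BFG}. Hence $Z$ is a normal Gorenstein affine domain, and $H$ is a maximal Cohen--Macaulay $Z$-module.
\item The $d$th Weyl algebra over $k$ is Azumaya of degree $p^d$ over the polynomial algebra on the $p$th powers of its generators \cite{Re}.
\end{enumerate}

Given a ring $A$ and a homomorphism $G\to A^\times$, put $\Ind A=\End_A(\mathbb Z\Gamma\otimes_{\mathbb ZG}A)$. This is the centraliser construction of \cite{BE}. It is isomorphic to $M_{|\Gamma:G|}(A)$, and $\Gamma$ maps to its units. The module corresponding to an $A$-module $L'$ is $\Ind_G^\Gamma L'$ as a $\Gamma$-module.

\subsection{Lifting to characteristic 0}\label{lift}
Let $\cO=W(k)$ and $K=\Frac\cO$. Since $p\nmid|\Gamma|$, the space $V$ lifts to an $\cO\Gamma$-lattice $\sV$ with an invariant symplectic form $\omega$, and the decompositions $V^G\oplus V_G$ lift. Choose a lift of $\mathbf c$, put $\sS=S(\sV)$, and define
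$$\sH=(T(\sV)\ast\Gamma)[\hbar]\big/\bigl([u,w]-\hbar\kappa(u,w)\bigr).$$
This algebra is graded, with $\deg\sV=1$ and $\deg\hbar=2$. By (\ref{def})(i) in characteristic 0, it is free over $\cO[\hbar]$ and $\sH/\hbar\sH=\sS\ast\Gamma$.

If $A$ is a flat $\cO$-algebra, the centre of $A/pA$ has a Poisson bracket, obtained by reducing $p^{-1}[\tilde a,\tilde b]$ modulo $p$, where $\tilde a,\tilde b$ are lifts. This is a standard construction; compare \cite[\S2.2]{BG}. Taking $A=\sH/(\hbar-1)$ gives the bracket on $Z$.

\subsection{Localisation and completion}\label{loc}
Suppose that $(p,\hbar)$ is nilpotent in an algebra $A$, and that $a\in A$ is central modulo $(p,\hbar)$. The identity $[a^p,b]=\sum_i a^i[a,b]a^{p-1-i}$ shows that $a^q$ is central for every large power $q$ of $p$, with a bound independent of $a$. So $\sH/(p^N,\hbar^M)$ is finite over a central noetherian subring whose spectrum is homeomorphic to $V^*/\Gamma$. We may therefore localise it at elements of $\sS^\Gamma$, or complete it at a point of $V^*/\Gamma$, and both operations are exact. Inverting all the invariants which are not divisible by $p$, before or after completing, gives the \emph{generic localisation}.

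Let $v\in V^*$ have stabiliser $G$, and choose a $G$-fixed lift $\tilde v\in\sV^*$. Let $\widehat\sH_v$ be the inverse limit, over $N$ and $M$, of the completions at the image of $v$. It is flat over $\cO[[\hbar]]$, and
$$\widehat\sH_v/\hbar\widehat\sH_v=\Bigl(\prod_{w\in\Gamma v}\widehat\sS_w\Bigr)\ast\Gamma .$$
Lift the identity element $\bar\varepsilon$ of $\widehat\sS_v$ to a $G$-invariant idempotent $\varepsilon$, and put $A_v=\varepsilon\widehat\sH_v\varepsilon$. Then $A_v/\hbar A_v=\widehat\sS_v\ast G$. We identify $\widehat\sS_0=\cO[[\sV]]$ with $\widehat\sS_v$ by $u\mapsto u-u(\tilde v)$. The natural maps give $\widehat\sH_v\varepsilon\cong\cO\Gamma\otimes_{\cO G}A_v$ and
\begin{equation}\label{corner}
\widehat\sH_v\cong\Ind A_v,
\end{equation}
because they are isomorphisms modulo $\hbar$. Note also that $\widehat\sH_0=\prod_j\sH_j$.

\subsection{Cochains}\label{cochain}
Let $A$ be one of the algebras above, or a generic localisation of some $A_v/(p^N,\hbar^M)$. Write $A/\hbar A=R\ast G$, with $R$ commutative, and let a bar denote reduction modulo $\hbar$. The coefficient of $1\in G$ in $a\in R\ast G$ is its \emph{identity component} $a_1$. We call $a$ \emph{twisted} if $a_1=0$. Given a linear lift $\xi:\sV\to A$ of $\sV\subseteq R$, and $a\in\Hom(\bigwedge^j\sV,A)$, put
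$$\delta a(u_0,\dots,u_j)=\sum_i(-1)^i[\xi u_i,a(u_0,\dots,\widehat{u_i},\dots,u_j)].$$
Modulo $\hbar$ this is a differential $\delta_0$ with twisted values. On the component $Rg$ it is the Koszul differential for the elements $u-gu$. So, as in the usual calculation of Hochschild cohomology (see \cite{EG}), the following hold for $g\ne1$.
\begin{enumerate}
\item If $(1-g)\sV$ generates the unit ideal of $R$, the $g$-component is exact.
\item Let $R$ be $\sS$, $\sS\otimes K$ or $\cO[[\sV]]$. Then the $g$-component has no $H^1$. It has no $H^2$ unless $g\in S$. For $g\in S$, the classes in $H^2$ are uniquely represented by the cocycles $f\omega_g g$, with $f$ a polynomial or power series in $\sV^g$.
\end{enumerate}
Let $\{\,,\}$ be the bracket on $R$ defined by $\omega$, and let $d$ be given by the formula for $\delta$ with $\{u_i,-\}$ in place of $[\xi u_i,-]$. This is the de Rham differential. For $r\in R$ with lift $\tilde r$, the identity component of $\hbar^{-1}[\xi u,\tilde r]$ modulo $\hbar$ depends only on $u$ and $r$. It is a derivation in $r$, and equals $\omega(u,r)$ for $r\in\sV$, so it is $\{u,r\}$. Consequently:
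\begin{enumerate}
\setcounter{enumi}{2}
\item If $\bar a$ takes values in $R$, then $\delta a$ is divisible by $\hbar$, and the identity component of $\hbar^{-1}\delta a$ modulo $\hbar$ is $d\bar a$.
\end{enumerate}

\section{Darboux frames at the generic point}\label{frames}

\subsection{Two-forms modulo exact forms}\label{forms}
Fix $N$ and put $\Lambda=\cO/p^N$. Let $B$ be $\sS/p^N\sS$ or $\Lambda[[\sV]]$, and let $R=B_{(p)}$. For a localisation $B'$ of $B$, put
$$\cC(B')=\Hom(\textstyle\bigwedge^2\sV,B')\big/d\Hom(\sV,B').$$
Choose a basis of $\sV$, and let $B_0\subseteq B$ be the ring of polynomials, or power series, in the $p^N$th powers of the basis elements. Then $B$ is $B_0$-free on the monomials with exponents less than $p^N$. The map $d$ is $B_0$-linear and preserves the $\Lambda$-span of these monomials. Every $B'$ has the form $B\otimes_{B_0}B_0'$ for a localisation $B'_0$ of $B_0$. Hence $\cC(B')=\cC_0\otimes_\Lambda B_0'$, where $\cC_0$ is a fixed finite direct sum of modules $\cO/p^i$. Working in the rings $B_0/p^i$, we obtain:

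\begin{lem}
If $f\in B\setminus pB$, the maps $\cC(B)\to\cC(B[f^{-1}])\to\cC(R)$ are injective. If $B$ is the polynomial ring and $f_1,f_2$ are coprime modulo $p$, then $\cC(B[f_1^{-1}])\cap\cC(B[f_2^{-1}])=\cC(B)$.
\end{lem}

A basis of $\sV$ is a $p$-basis of the field $R/pR$. So $R$ is formally \'etale over $\sS/p^N\sS$ for the discrete topology \cite[Theorems 26.8 and 28.10]{Ma}.

\subsection{Comparing two frames}\label{compare}
Let $A$ be the generic localisation of $\sH/(p^N,\hbar^M)$ or of $A_v/(p^N,\hbar^M)$, so that $A/\hbar A=R\ast G$. A \emph{frame of order $m$} is a linear lift $\zeta:\sV\to A$ of $\sV\subseteq R$ such that
$$[\zeta u,\zeta w]=\hbar\omega(u,w)+\hbar^m b(u,w)$$
for some $b$. When $m<M$, we call $\bar b$ its \emph{error}. The proof of the next lemma imitates the description of a symplectic transformation by a generating function.

\begin{lem}
Let $2\le m<M$, and let $\zeta,\zeta'$ be frames of order $m$ with errors $\bar b,\bar b'$. Then $\bar b_1$ and $\bar b'_1$ have the same class in $\cC(R)$.
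\end{lem}

\begin{proof}
{\bf Step 1:} \emph{Some operators.} Write $\ell(a)$ and $r(a)$ for left and right multiplication by $a$. Let $\{x_i,y_i\}$ be a symplectic basis of $\sV$. Define operators on $A$, linear in $u\in\sV$, by
$$\pi_u=\ell(\zeta'u)-r(\zeta u),\qquad\sigma(x_i)=\ell(\zeta'x_i),\qquad\sigma(y_i)=r(\zeta y_i).$$
Then
\begin{equation}\label{curv}
[\pi_u,\pi_w]=\hbar^m\bigl(\ell(b'(u,w))-r(b(u,w))\bigr).
\end{equation}
On $E:=A/\hbar^mA$, the $\pi_u$ commute, the $\sigma(w)$ commute, and $[\pi_u,\sigma(w)]=\hbar\omega(u,w)$.

Let $q$ be a large power of $p$. Let $C$ be the central subring generated by $\Lambda[\hbar]$ and the $q$th powers of all lifts of elements of $R^G$. Its image modulo $(p,\hbar)$ is the field $((R/pR)^G)^q$, so $E$ has finite length over $C$. Fitting's lemma gives $E=E_1\oplus E_2$, where $E_1$ is the joint generalised kernel of the $\pi_u$. Modulo $\hbar$, the operator $\pi_u$ multiplies $Rg$ by $u-gu$. For $g\neq1$ this is a unit for some basis element $u$. So $E_1/\hbar E_1=R$, and $E_2/\hbar E_2$ is the twisted part of $R\ast G$.

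{\bf Step 2:} \emph{The structure of $E_1$.} The $\sigma(w)$ preserve $E_1$. Together with $C$ they generate a commutative ring $C'$ of operators on $E_1$, which acts on $E_1/(p,\hbar)E_1=R/pR$ by multiplications. The resulting map $C'\to R/pR$ has nilpotent kernel. It is onto, because $\sV$ generates $R/pR$ both over its $q$th powers and over its $G$-invariants. By formal \'etaleness, $\sigma$ extends uniquely to a ring homomorphism $R\to C'$ compatible with this map. By uniqueness again, $R$ acts on $E_1/\hbar E_1=R$ in the usual way. Moreover $[\pi_u,\sigma(f)]=\hbar\sigma(\{u,f\})$ for $f\in R$, since both sides are derivations and they agree on $\sV$.

Choose $\mu\in E_1$ lifting $1$. As $E_1$ is flat over $\Lambda[\hbar]/(\hbar^m)$, it is free on $\mu$ over $R[\hbar]/(\hbar^m)$. Write $\pi_u\mu=\hbar\alpha(u)\mu$, with $\alpha\in\Hom(\sV,R[\hbar])$.

{\bf Step 3:} \emph{The error.} Lift $\mu$ to $\tilde\mu\in A/\hbar^{m+1}A$. Then $\pi_u\tilde\mu=\hbar a_u$, where $a_u\in E$ has the form $\alpha(u)\mu+\hbar^{m-1}t_u$. Apply (\ref{curv}) to $\tilde\mu$ and divide by $\hbar$. In $E$ we obtain
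$$\hbar^{m-1}(\bar b'-\bar b)(u,w)=\pi_ua_w-\pi_wa_u=\hbar\,d\alpha(u,w)\mu+\hbar^{m-1}\delta_0\bar t(u,w).$$
The last term lies in $E_2$. Projecting to $E_1$ shows that $\bar b'_1-\bar b_1$ is the image under $d$ of the coefficient of $\hbar^{m-2}$ in $\alpha$.
\end{proof}

\subsection{Existence of frames}\label{exist}

\begin{prop}
For all $N$, $M$ and $v$, the generic localisations of $\sH/(p^N,\hbar^M)$ and of $A_v/(p^N,\hbar^M)$ have frames of order $M$.
\end{prop}

\begin{proof}
For $g\ne1$ we have $\dim(1-g)V\ge2$. Taking products of $\Gamma$-orbits of suitable linear forms, we find homogeneous $f_1,f_2\in\sS^\Gamma$ which are coprime modulo $p$, and which lie in $(1-g)\sV\cdot\sS$ for every $g\neq1$. We show by induction on $m$ that, for $j=1,2$, the localisation of $\sH/(p^N,\hbar^M)$ at $f_j$ has a frame $\zeta_j$ of order $m$ which is homogeneous of degree 1. For $m=1$ take the inclusion of $\sV$; its error $\kappa-\omega$ is twisted.

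Suppose that $2\le m<M$. By Lemma \ref{compare}, the identity components of the errors of $\zeta_1$ and $\zeta_2$ have the same class in $\cC(R)$. By Lemma \ref{forms}, this class lies in $\cC(\sS/p^N\sS)$. Its coefficients have degree $2-2m<0$, so it is zero. Hence the identity component of the error of $\zeta_j$ is $d\bar a$, for a homogeneous $\bar a$ with values in $(\sS/p^N\sS)[f_j^{-1}]$. Replace $\zeta_j$ by $\zeta_j-\hbar^{m-1}a$. The quadratic term $\hbar^{2m-2}[a(u),a(w)]$ is divisible by $\hbar^{2m-1}$, so by (\ref{cochain})(iii) the new error is twisted.

Now let $m\geq1$, with twisted error. The Jacobi identity shows that the error is $\delta_0$-closed. By (\ref{cochain})(i) it equals $\delta_0\bar t$, with $\bar t$ homogeneous. Then $\zeta_j-\hbar^mt$ has order $m+1$. This proves the claim for $\sH$.

Let $\zeta$ be the image of such a frame in the generic localisation of $\widehat\sH_v/(p^N,\hbar^M)$, and let $q$ be a large power of $p$. Consider the subring generated by $\Lambda[\hbar]$, by the $q$th powers of lifts of invariants, and by the $q$th powers of the elements $\zeta x_i,\zeta y_i$. It is commutative, and it centralises $\zeta(\sV)$. Modulo $(p,\hbar)$, its image consists of all $q$th powers in $\prod_w\Frac(\widehat\sS_w/p)$, since $\sV$ generates this ring over its $\Gamma$-invariants. So the subring contains an idempotent $\varepsilon'$ lifting $\bar\varepsilon$. Some unit congruent to 1 modulo $\hbar$ conjugates $\varepsilon'$ to $\varepsilon$. It carries $u\mapsto\varepsilon'(\zeta u-u(\tilde v))$ to the required frame.
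\end{proof}

\section{Completions and flows}\label{completion}
In this section $v\in V^*$ has stabiliser $G$. We write $\sH'$ for the algebra of (\ref{lift}) attached to $G$ acting on the whole of $\sV$, and $A'=\prod_j\sH'_j$ for its completion at the origin.

\subsection{A lemma in characteristic 0}\label{zero}

\begin{lem}
Let $\varphi=\sum_{s\in S\cap G}f_s\omega_ss$, with $f_s\in K$. If $\delta a=\hbar^j\varphi$ for some $j\ge0$ and some $a\in\Hom_G(\sV,\sH'\otimes K)$, then $\varphi=0$.
\end{lem}

\begin{proof}
The values of $\delta_0\bar a$ lie in the ideal generated by $\sV$, which settles the case $j=0$. Let $j\ge1$, so that $\delta_0\bar a=0$. If $b$ is $G$-invariant, then $\delta\delta b=\hbar[\kappa_G,b]=0$, so we may subtract $\delta b$ from $a$. By (\ref{cochain})(ii) and averaging, we may thus assume that $\bar a$ has values in $\sS\otimes K$.

Since $\varphi$ is twisted, (\ref{cochain})(iii) gives $d\bar a=0$. So $\bar a=d\bar b$ for some $\bar b\in(\sS\otimes K)^G$. Choose an invariant lift $b$, subtract $\hbar^{-1}\delta b$ from $a$, and remove the twisted part as before. Now $a=\hbar a'$ with $\delta a'=\hbar^{j-1}\varphi$, and induction applies.
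\end{proof}

\subsection{Correcting approximate solutions}\label{straight}

\begin{prop}
Let $m\ge2$. Let $\xi:\sV\to A_v$ be a $G$-equivariant linear lift of $\sV\subseteq\cO[[\sV]]$ such that
$$[\xi u,\xi w]=\hbar\kappa_G(u,w)+\hbar^m\beta(u,w)$$
for some $\beta$. Then there is a lift $\xi'\equiv\xi\pmod{\hbar^{m-1}}$ with the same properties for $m+1$.
\end{prop}

\begin{proof}
The map $\xi$ induces a homomorphism $\theta:A'/\hbar^mA'\to A_v/\hbar^mA_v$. It is the identity modulo $\hbar$, so it is an isomorphism. The same is true after each of the changes to $\xi$ made below.

{\bf Step 1:} \emph{We may assume that $\bar\beta$ is twisted.} Fix $N$, and pass to generic localisations modulo $(p^N,\hbar^{m+1})$. By Proposition \ref{exist}, that of $A'$ has a frame $u\mapsto u+\hbar a(u)$ of order $m+1$. This means that
$$\delta a(u,w)+\hbar[a(u),a(w)]\equiv(\omega-\kappa_G)(u,w)\pmod{\hbar^m}.$$
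Applying $\theta$, we find that $\xi+\hbar\theta a$ is a frame of order $m$ for $A_v$, with error $\bar\beta$. By Proposition \ref{exist} again, $A_v$ also has a frame with error zero. So Lemmas \ref{compare} and \ref{forms} show that $\bar\beta_1$ is exact over $(\cO/p^N)[[\sV]]$.

This holds for every $N$, and each homogeneous part of the cokernel of $d$ over $\cO$ is a finitely generated $\cO$-module. Hence $\bar\beta_1=d\bar a'$ over $\cO[[\sV]]$. By averaging we may take $\bar a'$, and a lift $a'$, to be equivariant. Replace $\xi$ by $\xi-\hbar^{m-1}a'$. As in (\ref{exist}), the new $\bar\beta$ is twisted.

{\bf Step 2:} \emph{Reduction to reflections.} For a reflection $r$, the alternating trilinear expression $\sum_{\mathrm{cyc}}\omega_r(u_1,u_2)(u_0-ru_0)$ factors through the rank two module $\sV/\sV^r$. Therefore
\begin{equation}\label{cyc}
\textstyle\sum_{\mathrm{cyc}}\omega_r(u_1,u_2)[\xi u_0,r]=0.
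\end{equation}
It follows that $\delta\kappa_G=0$, and the Jacobi identity gives $\delta\beta=0$. By (\ref{cochain})(ii), after changing $\xi$ by an equivariant multiple of $\hbar^m$, we may assume that
$$\bar\beta=\sum_{r\in S\cap G}f_r\omega_rr,\qquad f_r\in\cO[[\sV^r]].$$

{\bf Step 3:} \emph{Each $f_s$ is constant.} We first note that if $r$, $r'$ and $r'r$ are all reflections, then they have the same fixed space. Indeed, $V_r+V_{r'}=V_{\langle r,r'\rangle}$ has even dimension, so $V_r\ne V_{r'}$ would force $V_r\cap V_{r'}=0$. A vector $w$ fixed by $r'r$ satisfies $rw-w=r'^{-1}w-w\in V_r\cap V_{r'}$. It would thus be fixed by both $r$ and $r'$, and $V^{r'r}$ would have codimension 4.

Lift $f_r$ to a series $\tilde f_r$ in ordered monomials in the $\xi x_i,\xi y_i$, and write $\beta=\sum_r\omega_r\tilde f_rr+\hbar\beta'$. By (\ref{cyc}), the equation $\delta\beta=0$ becomes
\begin{equation}\label{bianchi}
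\sum_r\sum_{\mathrm{cyc}}\omega_r(u_1,u_2)\,\hbar^{-1}[\xi u_0,\tilde f_r]\,r+\delta\beta'(u_0,u_1,u_2)=0.
\end{equation}
By the Leibniz rule, $\hbar^{-1}[\xi u_0,\tilde f_r]$ reduces modulo $\hbar$ to $\{u_0,f_r\}$ plus multiples of reflections $r'$ with $u_0\notin\sV^{r'}$.

Evaluate (\ref{bianchi}) on a vector $u\in\sV^s$ and a symplectic basis of $\sV_s$. Reduce modulo $\hbar$, and take the coefficient of $s$ modulo the ideal generated by $\sV_s$. The term $\delta\beta'$ contributes nothing. A term with $r'r=s$ has $u\in\sV^r=\sV^{r'}$, so it vanishes whichever position $u$ occupies. What remains is $\{u,f_s\}=0$. As $\cO$ has characteristic 0, $f_s\in\cO$.

{\bf Step 4:} \emph{The constants vanish.} Put $\varphi=\sum f_s\omega_ss$. The derivation $\mathrm{eu}$ of $\sH$ which multiplies $\sH_j$ by $j$ extends continuously to $\widehat\sH_v$. Then $\partial=\varepsilon\,\mathrm{eu}(-)\,\varepsilon$ is a derivation of $A_v$ which kills $\cO G$. It satisfies $\partial\hbar=2\hbar$ and $\partial\xi u=\xi u+u(\tilde v)+\hbar a(u)$, for some equivariant $a$. Applying $\partial$ to the congruence $[\xi u,\xi w]\equiv\hbar\kappa_G(u,w)+\hbar^m\varphi(u,w)\pmod{\hbar^{m+1}}$ gives
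$$\delta a\equiv(2m-2)\hbar^{m-1}\varphi\pmod{\hbar^m}.$$
Apply $\theta^{-1}$ and take components of degree $2m-2$. Since $\hbar^mA'$ is zero in that degree, we obtain an equality in $\sH'$. Lemma \ref{zero} now gives $\varphi=0$.
\end{proof}

\subsection{The completion theorem}\label{slice}
Here is an integral form, at $t=1$, of Losev's theorem \cite[Theorem 1.2.1]{Lo}.

\begin{thrm}
There is an $\cO[[\hbar]]$-algebra isomorphism $\widehat\sH_v\cong\Ind A'$ which is the identity on $\Gamma$, and is the natural isomorphism modulo $\hbar$.
\end{thrm}

\begin{proof}
Put $\xi u=\varepsilon(u-u(\tilde v))\varepsilon$. The elements $\varepsilon u(1-\varepsilon)$ and $(1-\varepsilon)u\varepsilon$ are divisible by $\hbar$, and so is $\varepsilon s\varepsilon$ for $s\notin G$. Hence $[\xi u,\xi w]\equiv\hbar\kappa_G(u,w)\pmod{\hbar^2}$. Repeated use of Proposition \ref{straight} gives in the limit an exact solution of the relations of $\sH'$. This defines an isomorphism $A'\cong A_v$, and (\ref{corner}) completes the proof.
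\end{proof}

\subsection{Hamiltonian flows}\label{flow}
The algebra $H$ is $\mathbb Z/2$-graded with $V$ odd, so $Z$ is spanned by its even and odd elements.

\begin{thrm}
Let $z\in Z$ be even or odd. There is a $k[[T]]$-algebra automorphism $\Phi_z$ of $H[[T]]$ which fixes $\Gamma$, is the identity modulo $T$, and satisfies $\Phi_z(z')\equiv z'+T\{z,z'\}\pmod{T^2}$ for $z'\in Z$.
\end{thrm}

\begin{proof}
Choose a $\Gamma$-invariant element $\tilde z\in\hbar\sH$, homogeneous of some degree $\nu>0$, which reduces to $z$ modulo $(p,\hbar-1)$. It is central modulo $p$, so $D=p^{-1}[\tilde z,-]$ is a derivation of $\sH$ which kills $\Gamma$ and $\hbar$. Put $\xi u=u+Du$. Then
$$[\xi u,\xi w]-\hbar\kappa(u,w)=[Du,Dw],$$
which is divisible by $\hbar^2$ and has degree $2+2\nu$.

Apply Proposition \ref{straight} repeatedly, with $v=0$. The corrections in its Steps 1 and 2 solve homogeneous linear equations. So, by induction, the right side above always has components only in the degrees $2+j\nu$ with $j\ge2$, and the corrections can be taken in the degrees $1+j\nu$ with $j\ge2$. In the limit we obtain an exact solution $u+\sum_{j\ge1}a_j(u)$, with $a_1=D$ and $\deg a_j(u)=1+j\nu$. By homogeneity, $u+\sum_jT^ja_j(u)$ is a solution in $\sH[[T]]$. Now reduce modulo $(p,\hbar-1)$.
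\end{proof}

\section{Symplectic leaves and representation theory}\label{reps}

\subsection{Geometric points}\label{points}
A \emph{point} of $X$ will now mean a $k$-algebra homomorphism $\eta:Z\to F$, with $F$ an algebraically closed field. Write $\rk\eta$ for the rank of the Poisson bracket at $\eta$, and $\widehat H_\eta$ for the completion of $H\otimes_kF$ at the maximal ideal of $Z\otimes_kF$ defined by $\eta$. With $q$ running through the powers of $p$, and $Z^q$ the ring of $q$th powers,
\begin{equation}\label{frob}
\widehat H_\eta=\varprojlim_q\,H\otimes_{Z^q}F.
\end{equation}
In this section, isomorphisms of such algebras are required to be the identity on $\Gamma$.

\begin{lem}
Let $B_1,B_2$ be $k$-algebras containing $k\Gamma$, complete for their radicals $J_1,J_2$, with all $B_i/J_i^j$ finite dimensional. If they become isomorphic after a completed extension of the ground field, then they are isomorphic.
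\end{lem}

\begin{proof}
By the Nullstellensatz, the set $I_j$ of isomorphisms $B_1/J_1^j\to B_2/J_2^j$ is non-empty. It is a torsor under an algebraic group. The images of the $I_l$ in $I_j$, for $l\ge j$, form a descending chain of cosets of closed subgroups, so they stabilise. Hence $\varprojlim I_j\neq\emptyset$.
\end{proof}

\subsection{Degeneration to $V^*/\Gamma$}\label{infinity}
The use of the Rees algebra in this paragraph follows \cite{PS}, \cite{T2} and \cite{Lo}. Adjoin to $\sH/p\sH$ a square root $h$ of $\hbar$. The result is the Rees algebra $\bH$ of $H$. Its centre $\bZ$ is the Rees algebra of $Z$, and $\bZ/h\bZ=(S(V)^\Gamma)^p$. Define $\bH_G$ and $\bZ_G$ similarly.

Let $v\in V^*$ have stabiliser $G$, with $\dim V^G=2d$. It defines a maximal ideal of $\bZ$ containing $h$. Let $\mathbf W$ be the Rees algebra of the Weyl algebra of $V^G$, and let $z_1,\dots,z_{2d}$ be the $p$th powers of a symplectic basis of $V^G$. Theorem \ref{slice} gives compatible isomorphisms
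\begin{equation}\label{rees}
\widehat\bH_v\cong\Ind\bigl((\mathbf W\otimes_{k[h]}\bH_G)^\wedge_0\bigr),\qquad
\widehat\bZ_v\cong\bigl(\bZ_G[z_1,\dots,z_{2d}]\bigr)^\wedge_0 .
\end{equation}
The second preserves Poisson brackets, because the first is defined over $\cO$.

A homomorphism $\hat\eta:\widehat\bZ_v\to F$ with $\hat\eta(h)\ne0$ determines a point $\eta$ of $X$, by $\eta(z)=\hat\eta(zh^i)\hat\eta(h)^{-i}$ for $z$ of filtration degree at most $i$. Through (\ref{rees}) it also determines a point $\eta'$ of $\Spec Z_G$.

\begin{prop}
\begin{enumerate}
\item With this notation, $\rk\eta=2d+\rk\eta'$ and
$$\widehat H_\eta\cong M_{p^d}\bigl(\Ind\widehat H_{G,\eta'}[[z_1,\dots,z_{2d}]]\bigr).$$
\item If $Y\subseteq X$ is closed and irreducible, then $v$ and $\hat\eta$ can be chosen so that $2d\ge\dim Y$ and $\eta$ lies over the generic point of $Y$.
\item The closed subset of $X$ on which the rank is at most $j$ has dimension at most $j$.
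\end{enumerate}
\end{prop}

\begin{proof}
(i) We have $\widehat\bH_v=\bH\otimes_{\bZ^q}(\widehat\bZ_v)^q$. Tensoring with $F$ over $(\widehat\bZ_v)^q[h]$ therefore gives $H\otimes_{Z^q}F$. Do the same on the other side of (\ref{rees}), and use (\ref{frob}). By (\ref{def})(iii) the Weyl algebra contributes a matrix algebra of degree $p^d$ over a power series ring, and we recentre the variables $z_i$.

For the rank, note that $\widehat\bZ_v$ is generated by $\bZ$ and $p$th powers, so the rank at $\hat\eta$ can be computed on either side of (\ref{rees}). The $z_i$ Poisson commute with $\bZ_G$. Finally $[x,y]=\hbar$ implies $[x^p,y^p]\equiv p!\,\hbar^p\pmod{p^2}$, so the matrix $(\{z_i,z_j\})$ is invertible at $\hat\eta$.

(ii) Let $\mathbf q\subseteq\bZ$ be the homogenisation of the ideal of $Y$. The zero set of $(\mathbf q,h)$ has dimension $\dim Y$. The $v$ with $\dim V^{\Gamma_v}<\dim Y$ lie in finitely many subspaces of smaller dimension. So this zero set contains the image of some $v$ with $\dim V^{\Gamma_v}\ge\dim Y$. By flatness, some prime of $\widehat\bZ_v$ lies over $\mathbf q$. Take $F$ to be the algebraic closure of its residue field.

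(iii) Apply (i) and (ii) to the irreducible components.
\end{proof}

\subsection{The leaves}\label{leaves}
We prove Theorem \ref{main}(i). Let $\Phi$ be one of the automorphisms of Theorem \ref{flow}, and let $\eta$ be a point. Define a new point
$$\eta^\Phi:Z\xrightarrow{\ \Phi\ }Z[[T]]\xrightarrow{\ \eta\ }F[[T]]\subseteq F',$$
where $F'$ is the algebraic closure of $F((T))$. The automorphism $\Phi$ preserves $Z^q[[T]]$, and $H[[T]]=H\otimes_{Z^q}Z^q[[T]]$. So (\ref{frob}) gives
\begin{equation}\label{move}
\widehat H_{\eta^\Phi}\cong\widehat H_\eta\,\widehat\otimes_F\,F'.
\end{equation}

Call a closed subset $Y\subseteq X$ \emph{stable} if its radical ideal $I$ satisfies $\Phi(I)\subseteq I[[T]]$ for all such $\Phi$. Equivalently, $\eta^\Phi$ lies in $Y$ whenever $\eta$ does. Since $\eta^\Phi$ specialises to $\eta$, the irreducible components of a stable set are stable. If $Y$ is stable, the proof of (\ref{move}) applies to $Z/I$ in place of $H$, and shows that the singular locus of $Y$ is stable. (Arguments of this kind go back to Seidenberg \cite{Se}.) As $X$ is stable, so is the closure $Y$ of any stratum $\cL$.

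Taking coefficients of $T$ shows that the ideal of $Y$ is a Poisson ideal. So the rank on $\cL$ is at most $\dim\cL$, and it equals $\dim\cL$ generically, by Proposition \ref{infinity}(iii). The subset of $\cL$ where it is smaller is locally the zero set of a Pfaffian. If non-empty, this subset would have dimension $\dim\cL-1$, while the rank on it is at most $\dim\cL-2$. This contradicts Proposition \ref{infinity}(iii), and completes the proof. \qed

\subsection{Completions along a leaf}\label{along}
We prove Theorem \ref{main}(ii), in the more precise form
\begin{equation}\label{precise}
\widehat H_\m\cong M_{p^d}\bigl(\Ind\widehat H_{G,\n}[[z_1,\dots,z_{2d}]]\bigr).
\end{equation}
Let $\cL$ be a leaf of dimension $2d$, and apply Proposition \ref{infinity}(ii) to its closure. We obtain $G$, $\eta$ and $\eta'$ with
$$2d=\rk\eta=\dim V^G+\rk\eta'\ge2d+\rk\eta'.$$
Hence $\dim V^G=2d$ and $\rk\eta'=0$. By (\ref{leaves}), applied to $H_G$, the point $\eta'$ lies over a zero-dimensional leaf $\{\n\}$.

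Let $\m$ be a closed point of $\cL$. Choose even or odd elements $w_1,\dots,w_{2d}$ of $Z$ such that $(\{w_i,w_j\})$ is invertible at $\m$. Compose the automorphisms $\Phi_{w_i}$, using a separate variable $T_i$ for each, and evaluate at $\m$. This gives a homomorphism $\eta_1:Z\to k[[T_1,\dots,T_{2d}]]$ which kills the ideal of $\cL$. The induced map from the completed local ring of $\cL$ at $\m$ is onto, by the choice of the $w_i$. Both rings are regular of dimension $2d$, so this map is an isomorphism. Thus $\eta_1$ lies over the generic point of $\cL$, and agrees with $\eta$ over a suitable common extension field.

Now (\ref{move}), in several variables, and Proposition \ref{infinity}(i) show that the two sides of (\ref{precise}) are isomorphic after a field extension. By Lemma \ref{points} they are isomorphic.

Conversely, let $(G,\n)$ be given, with $G=\Gamma_v$ and $\dim V^G=2d$. Let $\mathbf n\subseteq\bZ_G$ be the homogenisation of $\n$, so that $\bZ_G/\mathbf n=k[h]$. By (\ref{rees}) there is a surjection $\widehat\bZ_v\to k[[z_1,\dots,z_{2d},h]]$ which kills $\mathbf n$. The corresponding point $\eta$ has rank $2d$, so it lies on a leaf of dimension $2d$. The image of $\bZ$ has dimension at least $2d+1$, so $\eta$ is generic in that leaf. The argument above then gives (\ref{precise}) for this leaf and this pair. \qed

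\subsection{Irreducible modules}\label{irred}
Factoring each side of (\ref{precise}) by the maximal ideal of its centre gives Theorem \ref{main}(iii). Part (iv) follows too, because (\ref{precise}) is the identity on $\Gamma$. The irreducible $eHe$-modules are the non-zero spaces $eL$, and $\dim eL=p^d\dim(L')^G$. Since the centre of $eHe$ is isomorphic to $Z$ \cite[\S3.3]{BC}, this proves \cite[Conjecture 1]{T2} for $eHe$.

The smooth locus of $X$ is the unique leaf of dimension $2n$. For it $G=1$, so that $\widehat H_\m\cong M_{p^n|\Gamma|}(k[[z_1,\dots,z_{2n}]])$ and $L\cong(k\Gamma)^{\oplus p^n}$. Thus the PI-degree is $p^n|\Gamma|$, and smooth points are Azumaya. Conversely, Azumaya points are smooth, because $H$ has finite global dimension. Also, an irreducible module whose dimension is the PI-degree lies over an Azumaya point \cite[Proposition 3.1]{BGd}.

Finally, $eHe$ is a domain, so $e$ is a primitive idempotent of the simple artinian quotient ring of $H$. It has rank $p^n$ on a generic irreducible module, whose dimension is $p^n|\Gamma|$. So the Goldie rank is $|\Gamma|$. This proves (v), and the equivalence of the last two conditions of (vi).

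\section{Localizable prime ideals}\label{primes}
A prime $P$ of $H$ is localizable if and only if it is the only prime lying over $P\cap Z$; this is M\"uller's theorem, see \cite[\S3.2]{BC}. In that case a generic irreducible module degenerates into $b$ conjugate irreducible modules, each occurring $r$ times, and $br$ is a power of $p$. The next two lemmas show that $r$ and $b$ are prime to $p$.

\subsection{The reduced trace}\label{trace}

\begin{lem}
The reduced trace $\Trd:H\to Z$ is surjective.
\end{lem}

\begin{proof}
The ring $\bZ/h\bZ$ is Gorenstein, and $\bH/h\bH$ is a maximal Cohen--Macaulay module over it. So $\Ext^1_{\bZ/h\bZ}(\bH/h\bH,\bZ/h\bZ)=0$, and $\Ext^1_\bZ(\bH,\bZ)=0$ by the graded Nakayama lemma. Consider the graded projection
$$S(V)\ast\Gamma\to S(V)\to S(V)^p\to(S(V)^p)^\Gamma,$$
given by taking the identity component, keeping the monomials which are $p$th powers, and averaging. It lifts to a map $\bH\to\bZ$ of degree 0. Putting $h=1$ gives $\tau\in\Hom_Z(H,Z)$ with $\tau(1)=1$.

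The map $H\to\Hom_Z(H,Z)$, $a\mapsto\Trd(a\,\cdot)$, is an isomorphism over the Azumaya locus, whose complement has codimension at least 2. Both modules are reflexive, so it is an isomorphism. Hence $\Trd(a)=\tau(1)=1$ for some $a$.
\end{proof}

\subsection{Monodromy along a leaf}\label{mono}
The following lemma is a counterpart of the single orbit statements in \cite[\S1.3]{Lo}.

\begin{lem}
Let $\cL$ be a leaf, with prime ideal $\q\subseteq Z$.
\begin{enumerate}
\item The primes of $H$ lying over $\q$ are pairwise comaximal after localising at any closed point of $\cL$.
\item If $Q$ is one of them, the centre $E$ of $H_\q/Q_\q$ is a separable extension of $k(\cL)$, of degree $b$ prime to $p$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\dim\cL=2d$. We may assume that $d>0$. Write $z$ for $z_1,\dots,z_{2d}$.

{\bf Step 1:} \emph{Proof of (i), and separability.} Iterated singular loci are compatible with completion and with adjoining power series variables. So (\ref{precise}) carries the ideal generated by $\q$ to the ideal generated by $\n$. Thus $\widehat H_\m/\q\widehat H_\m\cong C[[z]]$, with $C$ a finite dimensional $k$-algebra.

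The completion of $H/Q$ is a quotient of $C[[z]]$ which is torsion-free over $k[[z]]$. Its generic fibre is semisimple, because $\Frac k[[z]]$ is separable over $k(\cL)$. It is therefore the product of some of the matrix algebra factors of $(C/\mathrm{rad}\,C)[[z]]$. Different primes $Q$ involve different factors, since they are comaximal over $k(\cL)$. This proves (i), and shows that $E$ is separable.

{\bf Step 2:} \emph{Degenerating the extension.} Let $\mathbf q\subseteq\bZ$ be the homogenisation of $\q$, and let $\bE$ be the integral closure of $\bZ/\mathbf q$ in $E(h)$. This is a graded normal domain of dimension $2d+1$, finite over $\bZ/\mathbf q$. Put $W=\Spec\bE/h\bE$. It has pure dimension $2d$ and is finite over the Frobenius twist of $V^*/\Gamma$; we omit the twist from the notation. Let $W^\circ$ be the open subset lying over the points $v$ with $\dim V^{\Gamma_v}\ge2d$. Its complement has dimension at most $2d-2$.

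Let $v$ lie under a point of $W^\circ$, and put $G=\Gamma_v$. The ring $\widehat\bZ_v/\mathbf q\widehat\bZ_v$ is reduced and equidimensional of dimension $2d+1$. Each of its minimal primes gives a generic point $\eta$ of $\cL$. As in (\ref{along}), $\dim V^G=2d$, and $\eta'$ lies over a zero-dimensional leaf $\{\n\}$. Comparing dimensions, we see that this minimal prime is generated by $\mathbf n$, and that its factor ring is $\mathcal B=k[[z,h]]$.

By (\ref{rees}), $H\otimes_Z\Frac\mathcal B$ is the tensor product of a central simple algebra with the $k$-algebra $H_G/\n H_G$. So $E\otimes_{k(\cL)}\Frac\mathcal B$ is a product of $b$ copies of $\Frac\mathcal B$. Normalisation commutes with completion here. Hence $\bE\otimes_\bZ\widehat\bZ_v$ is a product of $bj$ copies of $\mathcal B$, where $j$ is the number of minimal primes.

Modulo $h$, the map $\widehat\bZ_v\to\mathcal B$ is restriction of invariants to $(V^*)^G$. Put $U=\{w\in V^*:\Gamma_w=G\}$ and $\Xi=N_\Gamma(G)/G$, so that $\Xi$ acts freely on $U$. We have shown that, at the points over $v$, the scheme $W$ is smooth and \'etale over $U/\Xi$, and that there are $bj$ such points.

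{\bf Step 3:} \emph{The degree.} We use Grothendieck's connectedness theorem \cite[XIII, Th\'eor\`eme 2.1]{SGA}: a hypersurface in the spectrum of a complete noetherian local domain of dimension $l$ cannot be disconnected by removing a closed subset of dimension less than $l-2$. Applied to the completion of $\bE$ at its vertex, it shows that $W^\circ$ is connected. So only one conjugacy class of subgroups $G$ occurs, and $W^\circ\to U/\Xi$ is a connected finite \'etale cover of degree $bj$, compatible with the scaling action.

Pull this cover back to $U$, whose complement in the vector space $(V^*)^G$ has codimension at least 2. By purity of the branch locus, the normalisation of $(V^*)^G$ in any connected component of the pull-back is \'etale. It is the spectrum of a non-negatively graded domain, so it has only one point over the origin, and hence has degree 1. Therefore $U\to U/\Xi$ factors through $W^\circ$. So $bj$ divides $|\Xi|$, which is prime to $p$.
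\end{proof}

\subsection{Localizable versus Azumaya}\label{local}
We can now complete the proof of Theorem \ref{main}(vi).

\begin{thrm}
A prime ideal $P$ of $H$ is localizable if and only if $\p=P\cap Z$ lies in the Azumaya locus.
\end{thrm}

\begin{proof}
Only one prime lies over an Azumaya point. Conversely, suppose that $P$ is the only prime over $\p$. Let $\cL$ be the leaf containing $\p$, with prime ideal $\q$. By Going Up, each prime over $\q$ is contained in $P$. So, by Lemma \ref{mono}(i), there is only one such prime $Q$.

Let $F$ be the algebraic closure of $k(\cL)$, and $\eta:Z\to F$ the natural map. The irreducible modules $L_1,\dots,L_b$ at $\eta$ correspond to the embeddings in $F$ of the centre of $H_\q/Q_\q$. They are permuted transitively by $\mathrm{Aut}(F/k(\cL))$, and $p\nmid b$ by Lemma \ref{mono}(ii).

Choose a valuation ring with residue field $F$, in an algebraic closure of $\Frac(Z\otimes_kF)$, which dominates the local ring at $\eta$. Reduce an $H$-stable lattice in the generic irreducible module, and let $r_i$ be the multiplicity of $L_i$ in the result. For $a\in H$, the reduced characteristic polynomial of $a$ specialises at $\eta$ to $\prod_i\det(t-a|L_i)^{r_i}$. By the Brauer--Nesbitt theorem this determines the $r_i$. They are therefore invariant under $\mathrm{Aut}(F/k(\cL))$, and so have a common value $r$.

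By Lemma \ref{trace}, $1=r\sum_i\mathrm{tr}(a|L_i)$ for some $a$, so $p\nmid r$. On the other hand, comparing the ranks of the idempotent $e$ gives
$$p^n=b\,r\dim_F eL_1.$$
Hence $b=r=1$, and $\dim_FL_1=p^n|\Gamma|$. So $\q$ is an Azumaya point. By (\ref{irred}), $\cL$ is the smooth locus, and $\p$ is Azumaya.
\end{proof}

\begin{rem}
It follows that a localizable prime satisfies $P_\p=\p H_\p$. This is the positive answer to Question G of \cite{BC}, and the localisation cannot be omitted. Take $n=1$, $\Gamma=\{\pm1\}$ and $\mathbf c=0$, and let $x,y$ be a symplectic basis of $V$. Then $Z=k[x^{2p},x^py^p,y^{2p}]$. The prime $P=x^pH$ lies over the smooth point $\p=(x^{2p},x^py^p)$, so it is localizable. However, $x^p\notin\p H$.
\end{rem}

\section{Questions and conjectures}\label{qn}
By Theorem \ref{main}(ii), $X$ is smooth if and only if there is no non-trivial parabolic subgroup $G$ for which $\Spec Z_G$ has a zero-dimensional leaf. This reduces Question D of \cite{BC} to the following problem, which we have not solved.

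\medskip
\noindent{\bf Question 1:} For which $\Gamma$ and $\mathbf c$ does $X$ have a zero-dimensional leaf?

\medskip
The rank one calculation in \cite[\S4.2]{BC}, and the results of \cite{BM}, suggest a comparison with the case $t=0$.

\medskip
\noindent{\bf Question 2:} Is $Z$ always isomorphic to the Frobenius twist of the centre of some $H_{0,\mathbf c'}$, with $\mathbf c'$ obtained from $\mathbf c$ by an Artin--Schreier map in suitable coordinates?

\end{document}
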